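\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz-cd}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\calY}{\mathcal{Y}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\gerS}{\mathfrak{S}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Image}{Im}
\DeclareMathOperator{\ad}{ad}
\newcommand{\id}{\mathrm{id}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title[Hypertoric deformations and unique factorization]
{The universal Poisson deformation of hypertoric varieties
via unique factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Nagaoka's description of the universal Poisson
deformations of an affine hypertoric variety and of its symplectic resolution.
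Given Namikawa's general existence theorem, both descriptions follow from a
dimension count and from factoring one polynomial into linear forms. No period
map, Kirwan map or analysis of the singular locus is needed. The same
factorization gives a direct proof of the classification of affine hypertoric
varieties.
\end{abstract}

\maketitle

\section{Introduction}

Hypertoric varieties \cite{BD} are the Hamiltonian reductions of a symplectic
vector space by a torus. They provide basic examples of projective symplectic
resolutions $\pi:Y\to Y_0$ of conical symplectic varieties. To any such
resolution, Namikawa attached a $\C^*$-equivariant commutative diagram
\begin{equation}\tag{$*$}
\begin{tikzcd}
\calY\ar[r]\ar[d]&\calY_0\ar[d]\\
H^2(Y,\C)\ar[r,"\psi"]&H^2(Y,\C)/W .
\end{tikzcd}
\end{equation}
Its columns are the universal Poisson deformations of $Y$ and $Y_0$, and its top
row restricts to $\pi$ on the central fibers. The finite group $W$ is called the
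Namikawa--Weyl group. Nagaoka \cite{Nag} determined this diagram for hypertoric
varieties, proving a statement from \cite{BPW}. The purpose of this paper is to
simplify the proof.

To state the result, let $A=[a_1,\dots,a_n]$ be an integer $d\times n$ matrix of
rank $d$ which is unimodular, that is, whose maximal minors lie in
$\{0,\pm1\}$. Choose a matrix $B$, with rows $b_1,\dots,b_n$, for which
\[
0\longrightarrow\Z^{n-d}\xrightarrow{\ B\ }\Z^n\xrightarrow{\ A\ }\Z^d
\longrightarrow0
\]
is exact. The torus $\T^d=(\C^*)^d$ acts on $\C^{2n}$, scaling the coordinates
$z_i$ and $w_i$ by the characters $a_i$ and $-a_i$. Its moment map is
$\mu=\sum_i z_iw_ia_i$. For $\alpha\in\Z^d$, the Lawrence toric variety and the
hypertoric variety are
\[
X(A,\alpha)=\C^{2n}/\!\!/_{\alpha}\T^d,\qquad
Y(A,\alpha)=\mu^{-1}(0)/\!\!/_{\alpha}\T^d .
\]
The moment map descends to $\overline\mu_\alpha:X(A,\alpha)\to\C^d$, with central
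fiber $Y(A,\alpha)$. The natural projective morphism
$\Pi:X(A,\alpha)\to X(A,0)$ restricts to $\pi:Y(A,\alpha)\to Y(A,0)$. We call
$\alpha$ \emph{generic} if it lies in no proper subspace spanned by columns
of $A$.

After changing the signs of some pairs $(a_i,b_i)$, we may assume that rows of
$B$ which agree up to sign are equal. If the distinct rows have multiplicities
$\ell_1,\dots,\ell_s$, put
\[
W_B=\{\sigma\in\gerS_n\mid b_{\sigma(i)}=b_i\text{ for all }i\}
\cong\gerS_{\ell_1}\times\dots\times\gerS_{\ell_s}.
\]
This group acts on $X(A,0)$ by permuting the pairs $(z_i,w_i)$, and on $\C^d$ by
$a_i\mapsto a_{\sigma(i)}$ (see Lemma \ref{lem:ring}).

\begin{theorem}[{\cite[Theorem 1.1]{Nag}}]\label{thm:main}
Suppose that $\alpha$ is generic and that no row of $B$ is zero. Then $W=W_B$,
and the diagram $(*)$ for $\pi:Y(A,\alpha)\to Y(A,0)$ is isomorphic to
\[
\begin{tikzcd}
X(A,\alpha)\ar[r]\ar[d,"\overline\mu_\alpha"']&X(A,0)/W_B\ar[d]\\
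\C^d\ar[r]&\C^d/W_B .
\end{tikzcd}
\]
Here the top arrow is $\Pi$ followed by the quotient map, and the right arrow is
induced by $\overline\mu_0$.
\end{theorem}

The proof in \cite{Nag} treats the two columns by different methods. For the
left column, it uses Slodowy's trivialization lemma to pass from the
Kodaira--Spencer map to the period map. An algebraic Duistermaat--Heckman theorem
identifies the latter with the Kirwan map, which is bijective by Konno's theorem
\cite{Ko}. For the right column, it bounds $W$ by combining the strata and slices
of Proudfoot and Webster \cite{PW} with Namikawa's description of $W$ by
monodromy along the leaves of codimension two.

We use none of these ingredients. Their place is taken by one elementary
statement, Proposition \ref{prop:key}. The coordinate ring of $X(A,0)$ contains
monomials $f_\beta$, for $\beta\in\Image B$, with
$f_\beta f_{-\beta}=\prod_i(z_iw_i)^{|\beta_i|}$. An isomorphism of graded
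deformations must fix each $f_\beta$ for reasons of weight and degree. By unique
factorization, it can then only permute the factors $z_iw_i$. This shows both
that the classifying map $\C^d\to H^2(Y(A,\alpha),\C)$ is injective and that
$W\subseteq W_B$. Apart from textbook material, we quote only the two results
which give Theorem \ref{thm:main} its meaning: that $\pi$ is a symplectic
resolution, and Namikawa's existence theorem for $(*)$ in its
$\C^*$-equivariant form.

Several ideas come from earlier work. The action of $W_B$ and the description of
the coordinate ring are those of \cite{Nag}, and their noncommutative versions
appear in \cite[Section 8.1]{BLPW} and \cite{MV}. The comparison of the
cohomology of $X(A,\alpha)$ and $Y(A,\alpha)$ is due to Hausel and Sturmfels
\cite{HS}. We reprove what we need of these. The view of $W$ as the group of
graded Poisson automorphisms of $\psi^*\calY_0$ which are trivial on the central
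fiber is known in general; see \cite{Lo} and \cite[Section 3]{MMY}. Recovering
parameters from the product $f_\beta f_{-\beta}$ is familiar from the isomorphism
problem for generalized Weyl algebras \cite{BJ}, and the discriminant divisors in
\cite{Na4} play a similar role.

Section 2 contains the preliminaries, and Theorem \ref{thm:main} is proved in
Section 3. In Section 4 we apply the same factorization to the central fiber.
This reproves the classification theorem of \cite{Nag} without deformation theory
(Theorem \ref{thm:class}).

\section{Preliminary -- cohomology and coordinate rings}

In Sections 2 and 3 we keep the hypotheses of Theorem \ref{thm:main}, and write
\[
X=X(A,\alpha),\quad Y=Y(A,\alpha),\quad X_0=X(A,0),\quad Y_0=Y(A,0),\quad
R=\C[X_0].
\]
These varieties inherit Poisson structures from the standard bracket
$\{z_i,w_j\}=\delta_{ij}$, and $\C^*$-actions from the grading
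$\deg z_i=\deg w_i=1$. The components of $\mu$ are Poisson central on $X$ and
$X_0$. It is standard that $Y_0$ is a conical symplectic variety whose symplectic
form has weight $2$, and that $\pi:Y\to Y_0$ is a projective symplectic
resolution (\cite{BD}, \cite[Section 4]{BK}).

\begin{lemma}\label{lem:geom}
The morphism $\overline\mu_\alpha$ is smooth, $\Gamma(X,\calO_X)=R$, and
$\dim H^2(Y,\C)=d$.
\end{lemma}

\begin{proof}
Let $U\subseteq\C^{2n}$ be the $\alpha$-semistable locus. It consists of the
points at which some monomial of weight $k\alpha$, with $k>0$, does not vanish.
At such a point, $\alpha$ lies in the span of the $a_i$ with
$(z_i,w_i)\neq(0,0)$. These $a_i$ span $\Q^d$ by genericity, and hence $\Z^d$ by
unimodularity. So the stabilizer is trivial and $d\mu$ is surjective. Thus
$U\to X$ is a principal $\T^d$-bundle and $\overline\mu_\alpha$ is smooth.

Since $b_i\ne0$, the column $a_i$ occurs in a linear relation among the columns,
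so the other columns span $\Q^d$. Hence some monomial of weight $k\alpha$, with
$k>0$, involves neither $z_i$ nor $w_i$. This holds for each $i$, so $U$ contains
every point with at most one zero coordinate. The complement of $U$ therefore has
complex codimension at least $2$. It follows that
$\Gamma(X,\calO_X)=\Gamma(U,\calO_U)^{\T^d}=R$ and that $U$ is $2$-connected. The
homotopy sequence of $U\to X$ gives $\pi_1(X)=0$ and $\pi_2(X)\cong\Z^d$, so
$\dim H^2(X,\C)=d$.

Finally, let $g_j$ be finitely many homogeneous generators of $R$ of positive
degree. The function $\rho=\max_j|g_j\circ\Pi|^{1/\deg g_j}$ on $X$ is proper and
homogeneous of degree one, and its zero set $C$ lies in $Y$. For $Z=X$ or $Y$,
scaling gives a deformation retraction of $Z$ onto each compact set
$Z\cap\{\rho\le\varepsilon\}$ with $\varepsilon>0$. These sets intersect in $C$.
By continuity of \v{C}ech cohomology,
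$H^2(X,\C)\cong\check H^2(C,\C)\cong H^2(Y,\C)$.
\end{proof}

Next we describe $R$. Put $\Lambda=\Image B\subseteq\Z^n$ and
$L=\Lambda\otimes\C$, and let $V\subseteq\C^n$ be the orthogonal complement of
$L$ for the standard bilinear form. Since $L$ is defined over $\Q$, we have
$\C^n=L\oplus V$. We identify $V$ with $\C^d$ by means of $A$.

Regard the functions $u_i=z_iw_i$ as the coordinates of $\C^n$, and write
\[
u_i=x_i+v_i,\qquad x_i\in L^*,\quad v_i\in V^*.
\]
Then $\C[u_1,\dots,u_n]=\C[V]\otimes\C[L]$, and $\overline\mu_0$ corresponds to
the inclusion $\C[V]\subseteq R$. Under $B:\C^{n-d}\cong L$, the form $x_i$ is
the row $b_i$. The maximal minors of $B$ agree up to sign with those of $A$, so
every nonzero row of $B$ is primitive. By our choice of signs,
\begin{equation}\label{eq:prop}
\text{$x_i$ and $x_j$ are proportional only if $b_i=b_j$.}
\end{equation}
For $\beta\in\Lambda$, set
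$f_\beta=\prod_{\beta_i>0}z_i^{\beta_i}\prod_{\beta_i<0}w_i^{-\beta_i}$.

\begin{lemma}\label{lem:ring}
Let $M=\bigoplus_{\beta\in\Lambda}\C[L]f_\beta\subseteq R$.
\begin{enumerate}
\item We have $R=\C[V]\otimes M$ as a graded $\C[V]$-module. In particular,
$\overline\mu_0$ is flat and $M$ maps bijectively onto $\C[Y_0]=R/V^*R$.
\item For $x\in L^*$, the operator $\{-,x\}$ acts on
$\C[u_1,\dots,u_n]f_\beta$ as the scalar $x(\beta)$. Moreover,
$f_\beta f_{-\beta}=\prod_i(x_i+v_i)^{|\beta_i|}$.
\item The group $W_B$ preserves $V$ and acts faithfully on it. It acts on $R$ by
graded Poisson automorphisms which extend its action on $\C[V]$ and fix $M$
pointwise.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $\T^d$-invariant monomial is uniquely the product of a monomial in the $u_i$
and some $f_\beta$ with $\beta\in\Ker A=\Lambda$. This gives (1). Part (2)
follows from $\{u_i,u_j\}=0$, from $\{f_\beta,u_i\}=\beta_if_\beta$, and from the
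definition of $f_\beta$.

The group $W_B$ acts faithfully and orthogonally on $\C^n$ and fixes $L$
pointwise, so it acts faithfully on $V$. Permutations of the pairs $(z_i,w_i)$
preserve the grading and the bracket. Those in $W_B$ fix $\C[L]$ and every
$f_\beta$, which gives (3).
\end{proof}

\section{The universal Poisson deformation spaces}

By a \emph{cone} we mean the spectrum of a finitely generated nonnegatively
graded algebra whose part of degree zero is $\C$. Its vertex is denoted by $0$.
A vector space is regarded as a cone by giving its linear functions degree $2$.

A \emph{Poisson deformation} of a Poisson variety $Z$ over a pointed scheme
$(S,0)$ is a flat $S$-scheme with an $\calO_S$-bilinear Poisson bracket, together
with a Poisson identification of its central fiber with $Z$. Isomorphisms of
deformations are required to induce the identity on $Z$. A deformation is
\emph{universal} if every deformation over a local Artinian base is isomorphic to
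its pull-back by a unique pointed morphism. A deformation is \emph{graded} if $S$
is a cone and the total space carries a $\C^*$-action, compatible with those on
$S$ and $Z$, for which the bracket has degree $-2$. Isomorphisms of graded
deformations are required to be equivariant.

The following is the general existence theorem. Part (1) is proved in
\cite{Na1,Na2} and is stated in this form in \cite[Section 2]{Na3}. Part (2)
rests on \cite{Na1} and is stated and proved in \cite[Proposition 2.6]{Lo}.

\begin{theorem}[Namikawa]\label{thm:Nam}
Let $\pi:Y\to Y_0$ be any projective symplectic resolution of a conical
symplectic variety of weight $2$, and put $H=H^2(Y,\C)$.
\begin{enumerate}
\item There are a finite subgroup $W\subset GL(H)$ and graded Poisson
deformations $\calY\to H$ of $Y$ and $\calY_0\to H/W$ of $Y_0$, both universal,
with $\calY_0$ a cone. There is an equivariant Poisson morphism
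$\calY\to\calY_0$ which extends $\pi$ and covers the quotient map
$\psi:H\to H/W$.
\item A graded Poisson deformation of $Y$ over $S$, whose total space is
equivariantly projective over a cone, is isomorphic as a graded deformation to
the pull-back of $\calY$ by an equivariant morphism $S\to H$.
\end{enumerate}
\end{theorem}

We return to the hypertoric case. By Lemmas \ref{lem:geom} and \ref{lem:ring},
$X\to V$ and $X_0\to V$ are graded Poisson deformations of $Y$ and $Y_0$.

\begin{lemma}\label{lem:kappa}
There are a linear map $\kappa:V\to H$ and isomorphisms of graded deformations
$X\cong\kappa^*\calY$ and $X_0\cong(\psi\kappa)^*\calY_0$ under which $\Pi$ is
the morphism induced by $\calY\to\calY_0$.
\end{lemma}

\begin{proof}
Theorem \ref{thm:Nam}(2) gives $\kappa$ and the first isomorphism. The map
$\kappa$ is linear because it is equivariant. Since $Z=(\psi\kappa)^*\calY_0$ is
affine and $\Gamma(X,\calO_X)=R$, the induced morphism $X\to Z$ has the form
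$g\circ\Pi$. Here $g^*:\C[Z]\to R$ is a homomorphism of graded Poisson
$\C[V]$-algebras. On the central fibers we have $g\circ\pi=\pi$, so $g^*$ is the
identity modulo $V^*$. As $R$ is free over $\C[V]$, the graded Nakayama lemma
shows that $g^*$ is bijective.
\end{proof}

Let $E$ be a finite-dimensional vector space and $p:E\to V\subseteq\C^n$ a linear
map, with components $p_i\in E^*$. The pull-back $p^*X_0$ has coordinate ring
\[
R_p=\C[E]\otimes M=\bigoplus_{\beta\in\Lambda}\C[E\times L]f_\beta,
\qquad\text{where}\quad
f_\beta f_{-\beta}=\prod_i(x_i+p_i)^{|\beta_i|}.
\]
The next proposition is the main step.

\begin{proposition}\label{prop:key}
Let $p,q:E\to V$ be linear maps, and let $\phi:R_p\to R_q$ be an isomorphism of
graded Poisson deformations of $Y_0$. Then $p=\sigma q$ for some
$\sigma\in W_B$, and $\phi$ fixes $M$ pointwise.
\end{proposition}

\begin{proof}
The map $\phi$ is $\C[E]$-linear, and it is the identity modulo the ideal
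generated by $E^*$. The part of degree $2$ of this ideal is $E^*$ itself. Hence
there is a linear map $\lambda:E\to L$ such that
\[
\phi(x)=x+x\circ\lambda\qquad(x\in L^*).
\]
Since $E^*$ is Poisson central, $\phi$ commutes with the operators $\{-,x\}$. It
therefore preserves their joint eigenspaces, which by Lemma \ref{lem:ring}(2) are
the summands $\C[E\times L]f_\beta$. Comparing degrees, we see that
$\phi(f_\beta)$ is a scalar multiple of $f_\beta$. Reducing modulo $E^*$ gives
$\phi(f_\beta)=f_\beta$.

No row of $B$ is zero, so we can choose $\beta\in\Lambda$ with all
$\beta_i\neq0$. Applying $\phi$ to $f_\beta f_{-\beta}$, we obtain
\[
\prod_i(x_i+\lambda_i+p_i)^{|\beta_i|}=\prod_i(x_i+q_i)^{|\beta_i|}
\qquad\text{in }\C[E\times L],
\]
where $\lambda_i=x_i\circ\lambda$. Suppose that two of the linear factors in this
identity, with indices $i$ and $j$, are proportional. Restricting to $L$ and
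using \eqref{eq:prop}, we find that $b_i=b_j$ and that the two factors are equal.
Their exponents then agree too, since $\beta\in\Image B$. By unique
factorization, the factors on the two sides are matched by a permutation in
$W_B$. In other words,
\[
\lambda+p=\sigma q\qquad\text{for some }\sigma\in W_B.
\]
Now $p$ and $\sigma q$ take values in $V$, while $\lambda$ takes values in $L$.
Hence $\lambda=0$ and $p=\sigma q$. Thus $\phi$ fixes $L^*$ and every $f_\beta$,
and so it fixes $M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: $\kappa$ is an isomorphism.}
Let $p:\Ker\kappa\to V$ be the inclusion and $q:\Ker\kappa\to V$ the zero map.
Since $\kappa p=\kappa q$, Lemma \ref{lem:kappa} gives $R_p\cong R_q$. By
Proposition \ref{prop:key}, $p=0$. So $\kappa$ is injective, and it is bijective
because $\dim H=d$ by Lemma \ref{lem:geom}. We identify $H$ with $V$ by $\kappa$.
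Then $W$ and $W_B$ are both subgroups of $GL(V)$, and Lemma \ref{lem:kappa} reads
\[
X=\calY,\qquad X_0=V\times_{V/W}\calY_0 .
\]
In particular, $W$ acts on $X_0$ through the first factor, and the projection
$X_0\to\calY_0$ is the quotient by this action. It remains to show that $W=W_B$,
with the same action on $X_0$.

\emph{Step 2: $W\subseteq W_B$, and the actions agree.}
An element $\tau\in W$ acts on $X_0$ by an equivariant Poisson automorphism which
covers $\tau:V\to V$ and is trivial on $Y_0$. It thus defines an isomorphism of
graded deformations $X_0\to\tau^*X_0$. On rings, this is the map
$R_\tau\to R_{\id}=R$ which sends $m\in M$ to $m\circ\tau$. By Proposition
\ref{prop:key}, $\tau$ equals some $\sigma\in W_B$ on $V$, and it fixes $M$.
Since $R=\C[V]\otimes M$, Lemma \ref{lem:ring}(3) shows that $\tau$ and $\sigma$
act in the same way on $X_0$.

\emph{Step 3: $W_B\subseteq W$.}
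By Lemma \ref{lem:ring}(3), each $\sigma\in W_B$ likewise defines an isomorphism
of deformations $X_0\cong\sigma^*X_0$, that is,
$\psi^*\calY_0\cong(\psi\sigma)^*\calY_0$. As $\calY_0$ is universal, $\psi$ and
$\psi\sigma$ agree on every infinitesimal neighborhood of $0$, and hence on $V$.
So $V$ is the union of the finitely many subspaces $\Ker(\sigma-\tau)$ with
$\tau\in W$. One of them must be $V$, and therefore $\sigma\in W$.
\end{proof}

\section{Application to the classification of affine hypertoric varieties}

In this section we make no assumption on the rows of $B$; none was used in parts
(1) and (2) of Lemma \ref{lem:ring}. In \cite{Nag}, the following theorem is
deduced from Theorem \ref{thm:main}, a theorem of Berchtold on isomorphisms of
toric varieties, and the equivariant classification of Arbo and Proudfoot
\cite{AP}. We use instead the conjugacy of Cartan subalgebras: in a
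finite-dimensional complex Lie algebra, any two of them are conjugate under a
product of automorphisms of the form $\exp(\ad y)$ \cite[Section 16]{Hum}.

\begin{theorem}[{\cite[Theorems 1.2 and 4.2]{Nag}}]\label{thm:class}
For unimodular $d\times n$ matrices $A$ and $A'$ of rank $d$, the following
conditions are equivalent.
\begin{enumerate}
\item[(i)] $Y(A,0)\cong Y(A',0)$ as conical symplectic varieties.
\item[(ii)] There is such an isomorphism which is also equivariant for the
residual tori $\T^n/\T^d$, under some identification of these tori.
\item[(iii)] $A'=PAD$ for some $P\in GL_d(\Z)$ and some signed permutation
matrix $D$.
\end{enumerate}
\end{theorem}

\begin{proof}
A signed permutation lifts to a linear symplectic automorphism of $\C^{2n}$
normalizing $\T^n$: permute the pairs $(z_i,w_i)$, and realize a change of sign
by $(z_i,w_i)\mapsto(-w_i,z_i)$. Under (iii), this lift matches the two subtori
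and the zero fibers of their moment maps. So (iii) implies (ii), and (ii) clearly
implies (i).

Assume (i), and mark the objects attached to $A'$ by primes. Let $\phi:S'\to S$
be the resulting isomorphism of graded Poisson algebras, where
$S=\C[Y(A,0)]=\bigoplus_{\beta\in\Lambda}\C[L]f_\beta$. The part $S_2$ of degree
$2$ is a finite-dimensional Lie algebra. Its abelian subalgebra $L^*$ acts
diagonally on it with zero weight space $L^*$, and so is a Cartan subalgebra. The
same holds for $\phi(L'^*)$. For $y\in S_2$, the automorphism $\exp(\ad y)$
extends to the graded Poisson automorphism $\exp\{y,-\}$ of $S$. We may therefore
assume that $\phi(L'^*)=L^*$. Then $\phi(x')=x'\circ g$ for $x'\in L'^*$, where
$g:L\to L'$ is a linear isomorphism.

Comparing joint eigenspaces and their elements of lowest degree, we find that
$g\Lambda=\Lambda'$ and $\phi(f'_{g\beta})\in\C^*f_\beta$. Choose
$\beta\in\Lambda$ on which no nonzero form among the $x_i$ and the $x_i'\circ g$
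vanishes. Applying $\phi$ to $f'_{g\beta}f'_{-g\beta}$ gives
\[
\prod_{x_i'\neq0}(x'_i\circ g)^{|x_i'(g\beta)|}
=c\prod_{x_i\ne0}x_i^{|x_i(\beta)|}
\qquad\text{with }c\in\C^*.
\]
All these linear forms are primitive on $\Lambda$. Two proportional ones thus
agree up to sign and have the same exponent. By unique factorization, the nonzero
entries of the lists $(x_i'\circ g)_i$ and $(x_i)_i$ agree up to order and signs.
Both lists have length $n$, so they also have the same number of zero entries.
Hence $g$ is the restriction to $L$ of $D^{-1}$ for some signed permutation
matrix $D$. The surjections $A'$ and $AD$ from $\Z^n$ to $\Z^d$ then have the
same kernel $\Lambda'$, which gives (iii).
\end{proof}

\end{document}
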